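\documentclass[amsmath,amssymb,onecolumn,notitlepage,aps,pra]{revtex4-1}
\usepackage{hyperref}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\stmt}[2]{\par\vspace{3mm}\noindent{\bf #1}: {\it #2}\par\vspace{3mm}}

\begin{document}
\title{Nash equilibrium in pure quantum states exists in all but two formats}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In an overlap game, each of $N$ players prepares a pure state of a qudit, a fixed unitary acts on the product, and each player is paid the fidelity of the output with a pure target state of her own. We determine exactly when such games are guaranteed to have a Nash equilibrium in pure quantum strategies. The guarantee holds for any number of players and any local dimensions, except for the dimensions $(3,5,6)$ and $(2,2,3,4)$. In each of these two formats we construct a game with no pure equilibrium. The proof also bounds the number of equilibria from below: almost every $N$-qubit game has at least $(e^{-2}+o(1))N!$ strict pure equilibria.
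\end{abstract}
\maketitle

\section{Introduction}

The inputs to a quantum device are often supplied by separate parties who want different things from its output. Nodes of a network may each control one register, for example, while each hopes to see a different joint state produced. It is then natural to ask whether there are inputs that no party wishes to change. Since coherent preparation is usually the aim, one would like these inputs to be pure states.

This is a question of non-cooperative game theory. Nash's theorem \cite{Nash} provides equilibria of finite games once the players may randomize. Quantum games, as introduced by Meyer \cite{Meyer} and by Eisert, Wilkens and Lewenstein \cite{Eisert}, inherit this guarantee for mixed strategies, because those form convex sets. Pure states do not. Khan and Phoenix \cite{KP1,KP2} studied two-qubit games in which each player wants the output to be close to a preferred state. Khan and Humble \cite{KH} posed the problem for $N$ qudits with overlap payoffs, and proposed a guarantee of pure equilibrium based on the Nash embedding theorem (see also the review \cite{Review}). Their guarantee is conditional on a retraction of a ball onto the embedded state space. That condition cannot be met: a retract of a ball is contractible, while complex projective spaces and their products have nonzero second cohomology.

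Later work has established the complexity of finding mixed quantum equilibria \cite{BW} and their existence in further models \cite{FU}. Pure equilibria have been obtained when the payoffs derive from a common local Hamiltonian \cite{LBS}, and there are three-qubit games with observable payoffs whose only equilibrium is mixed \cite{VX}. To our knowledge, the existence problem for overlap games has remained open.

In this paper we solve it. We express equilibria as the zeros of a section of a vector bundle and compute the Euler number of that bundle. We then show that this number vanishes in exactly two formats, and that equilibrium really can fail in both. The bundle is modeled on the one with which Friedland and Ottaviani counted singular vector tuples of tensors \cite{FO}. Characteristic classes have also been applied to classical games \cite{APS,BS}. The sections in \cite{FO,APS} are holomorphic, so their isolated zeros all count positively. Ours involve complex conjugation, so zeros can cancel, and the main task is to decide when the cancellation is complete. We start with the definitions and the topological tool.

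\section{Non-cooperative games and Nash equilibrium}

An $N$-player game consists of strategy sets $S_i$ and payoff functions $u_i:\prod_jS_j\to\mathbb{R}$. A {\it Nash equilibrium} is a play in which each player's strategy maximizes her payoff when the other strategies are held fixed. It is {\it strict} if each of these maximizers is unique.

Let $N\geq2$ and $H_i=\C^{d_i}$ with $d_i\geq2$. (A player with $d_i=1$ has no choice and can be omitted.) We call $(d_1,\dots,d_N)$ the {\it format}, and identify formats that differ by a permutation. Put $n_i=d_i-1$. The pure quantum strategies of player $i$ are the points of $\C P^{n_i}$, represented by unit vectors $x_i\in H_i$. An {\it overlap game} is specified by a unitary $Q$ on $H=\bigotimes_iH_i$ and unit vectors $\psi_1,\dots,\psi_N\in H$, with payoffs
\begin{equation}\label{payoff}
u_i(x)=\left|\langle\psi_i,\,Q(x_1\otimes\dots\otimes x_N)\rangle\right|^2 .
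\end{equation}
Inner products are conjugate-linear in the first argument. In \cite{KH} the payoff is written as the complex overlap itself, and a player prefers outputs closer to $\psi_i$. Only the modulus of the overlap is defined on projective space, and (\ref{payoff}) expresses this preference. Any strictly increasing function of $u_i$ gives the same equilibria.

The game depends only on the {\it targets} $\phi_i=Q^\dagger\psi_i$. Define the {\it reply} $r_i(x)\in H_i$ by
\begin{equation}
\langle\xi,r_i(x)\rangle=\langle x_1\otimes\dots\otimes x_{i-1}\otimes\xi\otimes x_{i+1}\otimes\dots\otimes x_N,\,\phi_i\rangle\qquad(\xi\in H_i).
\end{equation}
It is independent of $x_i$ and conjugate-linear in each other $x_j$. Conversely, every nonzero map with these two properties is, up to a positive factor, the reply of some target. Since $u_i=|\langle x_i,r_i\rangle|^2$, the Cauchy--Schwarz inequality shows that $x$ is an equilibrium if and only if
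\begin{equation}\label{NE}
r_i(x)\in\C x_i\qquad\text{for all } i .
\end{equation}
The equilibrium is strict if and only if, in addition, every $r_i(x)$ is nonzero. Condition (\ref{NE}) is unaffected by rescaling strategies or targets, so from now on we do not normalize them.

In place of a fixed-point theorem we use the following standard result \cite{BT}.

\stmt{Euler class theorem}{Let $E$ be a complex vector bundle of rank $k$ over a compact complex manifold $X$ of complex dimension $k$, and let $\chi=\int_Xc_k(E)$. If $\chi\neq0$, every continuous section of $E$ has a zero. A smooth section transverse to the zero section has finitely many zeros, each with a sign $\pm1$, and the signs add up to $\chi$.}

\section{Pure quantum games and Nash equilibrium}

For a tuple $n=(n_1,\dots,n_N)$ of non-negative integers, write $|n|=\sum_in_i$ and
\begin{equation}\label{chi}
\chi(n)=\int_0^\infty\prod_{i=1}^N\ell_{n_i}(t)\,e^{-t}dt,\qquad
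\ell_m(t)=\sum_{k=0}^m\binom{m+1}{k+1}\frac{(-t)^k}{k!}.
\end{equation}
Here $\ell_m$ is the Laguerre polynomial $L^{(1)}_m$. Our main result is the following.

\stmt{Theorem}{(a) If the format is neither $(3,5,6)$ nor $(2,2,3,4)$, then every overlap game has a Nash equilibrium in pure quantum strategies.

(b) In each of these two formats there is a non-empty open set of overlap games with no such equilibrium.

(c) In any format, for almost every choice of targets, the pure equilibria are finite in number and strict. Their number is at least $|\chi(n)|$ and has the parity of $\chi(n)$.}

We prove (a) and (c) in this section and (b) in the next.

Let $X=\prod_i\C P^{n_i}$. Let $T_i$ be the line bundle on $X$ with fiber $\C x_i$, and put $h_i=-c_1(T_i)$ and $h=\sum_ih_i$. Reducing $r_i$ modulo $x_i$ gives a conjugate-linear bundle map from $M_i=\bigotimes_{j\neq i}T_j$ to $H_i/T_i$. This is a smooth section of
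\begin{equation}
E_i={\rm Hom}\left(\overline{M_i},\,H_i/T_i\right)\cong(H_i/T_i)\otimes M_i,
\end{equation}
where the isomorphism comes from the Hermitian metric on $M_i$. The targets $\phi=(\phi_1,\dots,\phi_N)$ therefore define a section $\sigma_\phi$ of $E=\bigoplus_iE_i$. By (\ref{NE}), its zeros are exactly the equilibria. The rank of $E$ is $|n|$, the complex dimension of $X$.

\stmt{Lemma 1}{$\int_Xc_{|n|}(E)=\chi(n)$.}

To see this, note that $c_k(H_i/T_i)=h_i^k$ and $c_1(M_i)=h_i-h$. The formula for the top Chern class of a bundle twisted by a line bundle gives
\begin{equation}
c_{n_i}(E_i)=\sum_{k=0}^{n_i}h_i^k(h_i-h)^{n_i-k}=\sum_{k=0}^{n_i}\binom{n_i+1}{k+1}(-h)^kh_i^{n_i-k}.
\end{equation}
The second equality holds because both sums equal the polynomial $[h_i^{n_i+1}-(h_i-h)^{n_i+1}]/h$. Integration over $X$ extracts the coefficient of $\prod_ih_i^{n_i}$, and the coefficient of $\prod_ih_i^{k_i}$ in $h^{|k|}$ is $|k|!/\prod_ik_i!$. Hence
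\begin{equation}
\int_X\prod_ic_{n_i}(E_i)=\sum_{0\leq k_i\leq n_i}|k|!\,\prod_i\binom{n_i+1}{k_i+1}\frac{(-1)^{k_i}}{k_i!}.
\end{equation}
Substituting $|k|!=\int_0^\infty t^{|k|}e^{-t}dt$ yields (\ref{chi}). $\square$

\vspace{2mm}
Part (c) now follows. For fixed $x$, the map $\phi\mapsto(r_1(x),\dots,r_N(x))$ is linear and onto $\bigoplus_iH_i$. So $\phi\mapsto\sigma_\phi(x)$ is onto the fiber of $E$. By the parametric transversality theorem \cite{Hirsch}, $\sigma_\phi$ is transverse to the zero section for almost every $\phi$, and the Euler class theorem gives the finiteness, the bound and the parity. Next, for fixed $x$ and $i$, the conditions $\sigma_\phi(x)=0$ and $r_i(x)=0$ amount to $|n|+1$ independent linear conditions on $\phi$. The pairs $(\phi,x)$ satisfying them form a manifold of real dimension two less than that of the space of targets. Its projection to that space has measure zero, which proves strictness.

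Part (a) follows from the Euler class theorem, Lemma 1 and the next statement.

\stmt{Lemma 2}{Up to the order of the entries and deletion of zero entries, $\chi(n)=0$ only for $n=(2,4,5)$ and $n=(1,1,2,3)$.}

The analogous integral with the ordinary Laguerre polynomials $L_m$ counts block derangements, up to sign \cite{EG}. These in turn give the maximal number of regular totally mixed equilibria of classical games \cite{MM}, and recurrences for them appear in \cite{Vidunas}. Our $\chi(n)$ is an alternating sum of such counts, so its non-vanishing needs a separate argument. We use the following standard facts \cite{Szego}. The $L_k$ are orthonormal for the weight $e^{-t}$ on $[0,\infty)$, with $L_k(0)=1$ and leading coefficient $(-1)^k/k!$. Moreover $\ell_m=L_0+\dots+L_m$ and, with $\ell_{-1}=0$,
\begin{equation}\label{lag}
t\ell_m=(m+1)(2\ell_m-\ell_{m+1}-\ell_{m-1}),\qquad t\ell_m'=m\ell_m-(m+1)\ell_{m-1}.
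\end{equation}
Zero entries of $n$ can be deleted because $\ell_0=1$. Put
\begin{equation}
f(n)=(-1)^{|n|}\chi(n),\qquad\delta(n)=|n|-2\max_in_i ,
\end{equation}
with $f=0$ if some entry equals $-1$. We call $\delta(n)$ the {\it excess} and treat its values in three ranges.

\vspace{2mm}
{\it Excess at most zero.} Let $c=n_j$ be a largest entry and let $s=|n|-c$, so that $\delta=s-c$. Expand $g=\prod_{i\neq j}\ell_{n_i}$ as $\sum_{k=0}^sg_kL_k$. By orthonormality, $\chi(n)=\sum_{k\leq c}g_k$. Evaluating $g$ at $0$ and comparing leading coefficients give
\begin{equation}
\sum_{k=0}^sg_k=P:=\prod_{i\neq j}(n_i+1),\qquad g_s=\frac{s!}{\prod_{i\neq j}n_i!}.
\end{equation}
If $\delta\leq0$, then $\chi(n)=P>0$. In particular $f(n)=P>0$ when $\delta=0$, since $|n|$ is then even.

\vspace{2mm}
{\it Excess one.} Now $|n|$ is odd and $\chi(n)=P-g_s$. Let $n'$ be $n$ with its $j$th entry removed. Then
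\begin{equation}
f(n)=P\,\big(R(n')-1\big),\qquad R(n')=\frac{s!}{\prod_{i\neq j}(n_i+1)!}.
\end{equation}
Since $c=s-1$ is a largest entry of $n$, the tuple $n'$ has at least two nonzero entries. Direct evaluation gives, for all $b\geq1$,
\begin{equation}
\begin{array}{c|cccccccc}
n'&(1,b)&(2,2)&(2,3)&(1,1,1)&(2,4)&(1,1,2)&(3,3)&(1,1,1,1)\\ \hline
R&1/2&2/3&5/6&3/4&1&1&5/4&3/2
\end{array}
\end{equation}
Raising an entry $n_i\geq0$ of $n'$ by one multiplies $R$ by $(s+1)/(n_i+2)$. This factor exceeds $1$ whenever the other entries of $n'$ sum to at least $2$. Every $n'$ not in the table is reached from one of its last four columns by one or more such steps, and so has $R>1$. Thus, at excess one, $f$ vanishes exactly at $(2,4,5)$ and $(1,1,2,3)$. It is negative exactly on the set $\mathcal{B}$ of the following tuples:
\begin{equation}\label{bad}
f(1,b,b)=-(b+1),\qquad f(2,2,3)=-3,\qquad f(2,3,4)=-2,\qquad f(1,1,1,2)=-2 .
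\end{equation}

\vspace{2mm}
{\it Excess at least two.} We claim that $f(n)>0$. First we derive a recurrence. For $G=\prod_i\ell_{m_i}$, integration by parts gives $\int_0^\infty tGe^{-t}dt=\int_0^\infty(G+tG')e^{-t}dt$. Apply the first identity of (\ref{lag}) to the $j$th factor on the left, and the second to every factor on the right. With $e_i$ the $i$th unit tuple, this gives
\begin{equation}
(m_j+1)\big[2\chi(m)-\chi(m+e_j)-\chi(m-e_j)\big]=(|m|+1)\chi(m)-\sum_i(m_i+1)\chi(m-e_i).
\end{equation}
The terms in $\chi(m-e_j)$ cancel. Setting $n=m+e_j$, we obtain for every $j$ with $n_j\geq1$
\begin{equation}\label{rec}
n_jf(n)=(|n|-2n_j)\,f(n-e_j)+\sum_{i\neq j}(n_i+1)\,f(n-e_j-e_i).
\end{equation}

We now induct on $|n|$. Delete the zero entries, let $\delta=\delta(n)\geq2$, and apply (\ref{rec}) with $n_j=c$ a largest entry. All coefficients are positive, the first being $\delta$. The tuple $n-e_j$ has excess $\delta+1$ or $\delta-1$. Each tuple $n-e_j-e_i$ has excess $\delta$ or $\delta-2$. In both cases the lower value occurs exactly when the largest entry is still $c$.

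Suppose that none of these tuples lies in $\mathcal{B}$. They all have non-negative excess, so every term on the right of (\ref{rec}) is non-negative, by the induction hypothesis and the two ranges already treated. If $\delta\geq3$, the first term is positive. If $\delta=2$, all the other terms are positive. Hence $f(n)>0$.

Suppose instead that one of the tuples lies in $\mathcal{B}$. Its excess is $1<\delta$, so its largest entry is $c$. Thus $n$ arises from a member of $\mathcal{B}$ with largest entry $c$ by raising an entry from $c-1$ to $c$, and possibly raising one further entry by one, to at most $c$. Zero entries may be raised. The tuples $(1,b,b)$ with $b\geq3$ have no entry $b-1$. The other five members of $\mathcal{B}$ lead to twelve tuples in all. We evaluate these in turn, applying (\ref{rec}) to the first entry and using (\ref{bad}) and the values at excess zero:
\begin{equation}
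\begin{aligned}
f(1,1,1,1)&=2f(1,1,1)+6f(1,1)=8,\\
f(2,b,b)&=(b-1)f(1,b,b)+(b+1)f(1,b-1,b)=(b+1)^2\qquad(b=2,3,4),\\
f(1,1,2,2)&=4f(1,2,2)+2f(2,2)+6f(1,1,2)=18,\\
f(1,1,1,1,1)&=3f(1,1,1,1)+8f(1,1,1)=8,\\
f(1,2,2,2)&=5f(2,2,2)+9f(1,2,2)=18,\\
f(1,1,1,2,2)&=5f(1,1,2,2)+4f(1,2,2)+6f(1,1,1,2)=66,\\
f(3,3,3)&=\tfrac13\big[3f(2,3,3)+8f(2,2,3)\big]=8,\\
f(1,2,3,3)&=7f(2,3,3)+3f(1,3,3)+8f(2,2,3)=76,\\
f(3,4,4)&=\tfrac13\big[5f(2,4,4)+10f(2,3,4)\big]=35,\\
f(1,2,4,4)&=9f(2,4,4)+3f(1,4,4)+10f(2,3,4)=190 .
\end{aligned}
\end{equation}
All are positive. This completes the induction and proves Lemma 2. $\square$

\vspace{2mm}
Since $d_i=n_i+1$, the two zeros of $\chi$ are the formats $(3,5,6)$ and $(2,2,3,4)$, and part (a) is proved.

\section{Caveats}

A vanishing Euler number does not by itself produce a game without equilibrium, because the sections $\sigma_\phi$ form only a finite-dimensional family. We therefore prove part (b) by construction. Afterwards we show that the form of the payoff also matters.

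Both games are built from one bilinear map. Let $m=5$ or $m=3$, and index the coordinates of $y\in\C^m$ by $0,\dots,m-1$. With $y_{-1}=y_m=0$, define
\begin{equation}
(Uy)_k=y_{k+1},\qquad(Dy)_k=\gamma_ky_{k-1},
\end{equation}
where $(\gamma_1,\dots,\gamma_4)=(2,-1,1,-2)$ if $m=5$ and $(\gamma_1,\gamma_2)=(-1,1)$ if $m=3$. For $q\in\C$, the characteristic polynomial of $U+qD$ is
\begin{equation}
\tau^5-q(\gamma_1+\gamma_2+\gamma_3+\gamma_4)\tau^3+q^2(\gamma_1\gamma_3+\gamma_1\gamma_4+\gamma_2\gamma_4)\tau=\tau^5,
\qquad\text{or}\qquad\tau^3-q(\gamma_1+\gamma_2)\tau=\tau^3 .
\end{equation}
So $U+qD$ is nilpotent. (For $m=3$ this is the classical example of a space of nilpotent matrices that cannot be triangularized simultaneously.) Its only eigenvector, up to scale, is
\begin{equation}
v=(1,0,-2q,0,2q^2),\qquad\text{or}\qquad v=(1,0,q).
\end{equation}
Put $W=\|v\|^2\geq1$. We have $\langle Dv,v\rangle=0$, since $v$ is supported on even indices and $Dv$ on odd ones. For $p=(p_0,p_1,p_2)\in\C^3$ define
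\begin{equation}
C(p,y)=\big((p_0U+p_1I+p_2D)y,\;p_0y_0+p_2y_{m-1}\big)\in\C^m\oplus\C .
\end{equation}

In both games the strategies of the first one or two players determine a nonzero vector $p$, linearly in each strategy. The next player chooses $y\in\C^m$ and has reply $\bar p_0w$. The last player chooses a vector in $\C^{m+1}$, which we write as the complex conjugate of $z=(w,\mu)\in\C^m\oplus\C$, and has reply $\overline{C(p,y)}$. With this convention a reply must be linear in $z$ and conjugate-linear in the other strategies. The equilibrium conditions of these last two players are
\begin{equation}
\bar p_0w\in\C y,\qquad C(p,y)\in\C z .
\end{equation}
They have the following consequences.

\vspace{2mm}
(i) {\it If $p_0=0$, we may scale $z$ so that $z=C(p,y)$.} It suffices to check that $C(p,y)\neq0$. If $p_1\neq0$, then $p_1I+p_2D$ is invertible. If $p_1=0$, then $C(p,y)=p_2(Dy,y_{m-1})$, which is nonzero because all $\gamma_k$ are.

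(ii) {\it If $p=(1,s,q)$, we may scale $y$ so that, for some $\lambda,\kappa\in\C$,}
\begin{equation}\label{finite}
y=v,\qquad w=\lambda v,\qquad s=\kappa\lambda,\qquad1+qv_{m-1}=\kappa\mu .
\end{equation}
Indeed, $w=\lambda y$ and $C(p,y)=\kappa z$ give $(U+sI+qD)y=\kappa\lambda y$. So $y$ is an eigenvector of $U+qD$, necessarily with eigenvalue zero.

\vspace{2mm}
{\it The format $(3,5,6)$.} Take $m=5$. The first player chooses $p\in\C^3$ itself and has reply
\begin{equation}
r_1=\big(\langle y,w\rangle,\;-\langle Dy,w\rangle-\bar y_4\mu,\;\bar y_0\mu\big).
\end{equation}
Suppose that there is an equilibrium, so that $r_1\in\C p$.

If $p_0\neq0$, scale $p$ to $(1,s,q)$ and use (\ref{finite}). Then $r_1=(\lambda W,-2\bar q^2\mu,\mu)$, which forces $\mu=\lambda Wq$ and $-2\bar q^2\mu=\lambda Ws$. Since $z\neq0$, we have $\lambda\neq0$, and we scale $z$ so that $\lambda=1$. Then $\mu=Wq$ and $\kappa=s=-2\bar q^2q$. The last equation of (\ref{finite}) becomes
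\begin{equation}
1+2q^3+2W|q|^4=0 .
\end{equation}
The real part of the left side is at least $1-2|q|^3(1-|q|)$. This is at least $1$ for $|q|\geq1$ and at least $1/2$ for $|q|<1$, a contradiction.

If $p_0=0$, then $w=p_1y+p_2Dy$ and $\mu=p_2y_4$ by (i). The first coordinate $\langle y,w\rangle$ of $r_1$ must vanish. This excludes $p_2=0$, so we scale $p$ to $(0,p_1,1)$. Then $\langle Dy,w\rangle=\langle w-p_1y,w\rangle=\|w\|^2$, and so $r_1=(0,-\|z\|^2,\bar y_0\mu)$. Proportionality to $p$ requires $-\|z\|^2=p_1\bar y_0\mu$. But $w_0=p_1y_0$, so
\begin{equation}
\|z\|^2=|w_0||\mu|\leq\tfrac12\|z\|^2 ,
\end{equation}
which is impossible. Hence this game has no pure equilibrium.

\vspace{2mm}
{\it The format $(2,2,3,4)$.} Take $m=3$. The first two players choose $a=(a_0,a_1)$ and $b=(b_0,b_1)$ in $\C^2$, and $p=(a_0b_0,\,a_0b_1+a_1b_0,\,a_1b_1)$. This vector is nonzero, since it lists the coefficients of a product of two nonzero polynomials. Their replies are
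\begin{equation}
\begin{aligned}
r_1&=\big(\langle b_0y+b_1Dy,w\rangle,\;\bar b_0\bar y_0\mu\big),\\
r_2&=\big(\langle a_0y+a_1Dy,w\rangle+3\bar a_1\bar y_2\mu,\;\bar a_0(\bar y_2-\bar y_0)\mu\big).
\end{aligned}
\end{equation}
Suppose again that there is an equilibrium.

If $b=(0,1)$, then (i) gives $w=a_0y+a_1Dy$ and $\mu=a_1y_2$. The first coordinate of $r_2$ is then $\|w\|^2+3|\mu|^2>0$, so $r_2\notin\C b$. If $b_0\neq0$ and $a=(0,1)$, then (i) gives $w=(b_0I+b_1D)y\neq0$. The first coordinate of $r_1$ is then $\|w\|^2>0$, so $r_1\notin\C a$.

We may therefore take $a=(1,\alpha)$ and $b=(1,\beta)$, so that $s=\alpha+\beta$, $q=\alpha\beta$ and $W=1+|q|^2$. By (\ref{finite}), $r_1=(\lambda W,\mu)$, and hence $\mu=\alpha\lambda W$. As before we may take $\lambda=1$, so that $\kappa=s$ and $1+q^2=\alpha sW$. Next,
\begin{equation}
r_2=W\big(1+3|\alpha|^2\bar q,\;(\bar q-1)\alpha\big),
\end{equation}
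and $r_2\in\C b$ says that $s=\alpha\bar q-3|\alpha|^2\beta\bar q$. Put $t=|q|=|\alpha\bar\beta|$. The number $Z=\alpha s$ now has three expressions:
\begin{equation}\label{Z}
Z=\alpha^2+q=\frac{1+q^2}{1+t^2}=|\alpha|^2\big(\alpha\bar\beta-3t^2\big).
\end{equation}

Suppose that $t<1$. The second expression gives $\re Z>0$. The third then gives $\alpha\neq0$ and $\re(\alpha\bar\beta)>3t^2$, and therefore $t<1/3$. Since $\re(\alpha\bar\beta)>0$, we have $|Z|=|\alpha||\alpha+\beta|>|\alpha|^2$. But the third expression gives $|Z|\leq|\alpha|^2(t+3t^2)<|\alpha|^2$, a contradiction.

Suppose that $t\geq1$. The first and third expressions give $t\leq|\alpha|^2+|Z|\leq|\alpha|^2(1+t+3t^2)\leq5|\alpha|^2t^2$. The third and second then give
\begin{equation}
\frac{3t-1}{5}\leq|\alpha|^2t(3t-1)\leq-\re Z\leq\frac{t^2-1}{t^2+1}.
\end{equation}
This contradicts $(3t-1)(t^2+1)-5(t^2-1)=3t(t-1)^2+4>0$. Hence this game has no pure equilibrium either.

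\vspace{2mm}
For normalized targets and strategies, the largest gain available from a unilateral deviation is $\max_i(\|r_i\|^2-u_i)$. It is continuous in the targets and the play. In each of the two games it is positive on the compact space $X$. It is therefore bounded below by some $\epsilon>0$, uniformly over all plays and all nearby targets. These nearby games have no pure equilibrium, even approximately to within less than $\epsilon$. This proves part (b) and completes the proof of the Theorem. $\square$

\vspace{2mm}
Finally, part (a) fails under three natural changes to the payoff, already for qubits. Let $\phi$ be the two-qubit singlet state.

First, one cannot let a player minimize the fidelity. If one player maximizes the fidelity with $\phi$ and the other minimizes it, the first can always move to the value $1/2$ and the second to the value $0$.

Second, one cannot give meaning to phases and pay the real part of the overlap. With targets $\phi$ and $-\phi$, the payoffs add up to zero, yet each player can always move to the payoff $1/\sqrt2$.

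Third, the rank-one projectors in (\ref{payoff}) cannot be replaced by projectors of rank two. Place three qubits on a cycle and pay each player the probability that she and her successor are found in the state $\phi$. Her unique best reply is the Bloch vector antipodal to her successor's, and three such conditions are inconsistent. Up to an affine change of payoffs, this is the base game in Section 3 of \cite{VX}.

\section{An application of pure strategy quantum games}

We return to the state preparation problem of \cite{KH}, in which $N$ parties feed a fixed circuit and each wants its output near a state of her choosing. Neither exceptional format has equal dimensions, and each contains a dimension equal to $3$. So a stable choice of pure inputs exists whenever the parties hold qudits of one common dimension. It also exists whenever a register of qubits is divided among them in any way. No assumption on the circuit or on the entanglement of the targets is needed.

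For two players the equilibria can be written down. Regard the targets as $d_1\times d_2$ matrices $\Phi_1$ and $\Phi_2$, so that $r_1=\Phi_1\bar x_2$ and $r_2=\Phi_2^{T}\bar x_1$. By (\ref{NE}), the strict equilibria are the pairs $(x_1,\Phi_2^{T}\bar x_1)$ in which $x_1$ is an eigenvector of $\Phi_1\Phi_2^\dagger$ with nonzero eigenvalue. For almost all targets there are $\min(d_1,d_2)=\chi(n)$ of them, so the bound in part (c) is attained.

For $N$ players with one qubit each, $\ell_1(t)=2-t$ gives
\begin{equation}
\chi(1,\dots,1)=\int_0^\infty(2-t)^Ne^{-t}dt=(-1)^NN!\sum_{k=0}^N\frac{(-2)^k}{k!}.
\end{equation}
Almost every game with $N=2,3,4,5,6,7$ qubits thus has at least $2,2,8,8,112,656$ strict pure equilibria, respectively. The bound grows as $N!/e^2$. In each of these equilibria every player obtains a positive fidelity.

\section{Future applications of quantum games}

In a quantum network, a node may care only about the state it shares with its neighbors. Its reply then depends on fewer strategies, and the construction of $E$ still applies with $M_i$ taken over the neighbors alone. The three-qubit cycle above shows that the guarantee depends on the graph. It would be useful to know which networks retain it.

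Designing stable inputs for a given circuit also calls for an algorithm. For two players the task is an eigenvector computation. For more players our proof is not constructive, and we leave open how the complexity of finding a pure equilibrium compares with that of the mixed problem \cite{BW}. We also do not know in which formats with three or more players the bound $|\chi(n)|$ is attained, beyond the two in which it is zero.

\end{document}
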